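\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Question}{Question}
\newtheorem*{Question*}{Question}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\pagestyle{plain}
\title{Recognizing multiplicity-free expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{The main results}
Let $X$ be a product of Grassmannians, or the manifold $Fl_n$ of complete flags in $\C^n$. A class in ${\rm H}^\star(X,{\mathbb Z})$ is {\bf multiplicity-free} if its coefficients in the Schubert basis are all $0$ or $1$. A representation of a reductive group is {\bf multiplicity-free} if no irreducible summand occurs twice.

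Stembridge \cite{St1,St2} determined the multiplicity-free tensor products of irreducible representations. Thomas and Yong \cite{TY}, answering a question of Fulton, determined the multiplicity-free products of two Schubert classes on a Grassmannian. These theorems and their successors treat one family of expansions at a time, each by its own case analysis. This paper is about the general problem.

\begin{Question*}
Can multiplicity-freeness be recognized by one efficient test, without computing the expansion?
\end{Question*}

The expansions can have exponentially many terms, and the coefficients are hard to compute. Nevertheless, we show that the answer is yes for the standard branching laws of the classical groups and for tautological classes on products of Grassmannians: one polynomial identity decides every case. For tautological classes on the flag manifold, the problem is ${\sf coNP}$-complete.

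A {\bf classical group} $G$ is a product of groups $GL_m(\C)$, $O_m(\C)$ and $Sp_{2m}(\C)$. We take the Gram matrices of the invariant forms to be signed permutation matrices, so that $G$ is closed under transposition. A {\bf standard module} $W=\C^N$ is a direct sum of defining modules of the factors, their duals, and trivial modules, written in the standard and dual bases.

Let $K(x)$ be an $N\times d$ matrix of polynomials in some variables $x$. Write $\wedge K(x)\in\Lambda^dW$ for the wedge of its columns, and let $V(K)$ be the span of these vectors as $x$ varies. If $V(K)$ is stable under $G$, we call it a $G$-module {\bf spanned by minors}.

\begin{Example}\label{ex:modules}
Let $H$ be $GL_m$, $Sp_m$ or $O_m$, and let $V^\lambda$ be the irreducible $H$-module indexed by a partition $\lambda$ (with fewer than $m/2$ rows if $H=O_m$). In a suitable basis $e_1,\dots,e_m$, its highest weight vector is
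\[\bigwedge_{(i,j)\in\lambda}e_i\otimes f_j\ \in\ \Lambda^{|\lambda|}(\C^m\otimes\C^{\lambda_1}).\]
Applying a generic product of root subgroups to the vectors $e_i\otimes f_j$ gives a matrix $K$ with $V(K)=V^\lambda$. Starting from an extremal weight vector and using only positive roots gives any Demazure module. Furthermore $V(K_1)\otimes V(K_2)=V(K_1\oplus K_2)$, where the two blocks use disjoint variables.

The same matrix serves for any classical subgroup $G\subseteq H$ that preserves $V(K)$ and for which $\C^m$ is a standard module. This covers tensor products with any number of factors, restrictions to block diagonal subgroups, restrictions from $GL_m$ to $O_m$ or $Sp_m$, restrictions from $Sp_{2m}$ or $O_{2m}$ to $GL_m$, and all compositions of these. No stable range is assumed.
\end{Example}

To pass to Schubert calculus, take $G=\prod_v GL(A_v)$ and $W=\bigoplus_v A_v\otimes C_v$, where $A_v=\C^{\ell_v}$ and $G$ acts trivially on $C_v$. Let $X=\prod_v Gr(\ell_v,\C^{\ell_v+k_v})$. A tuple of partitions $\nu=(\nu_v)$ {\bf fits} if $\nu_v\subseteq\ell_v\times k_v$ for all $v$. For a submodule $V\subseteq\Lambda W$, define $[V]\in{\rm H}^\star(X,{\mathbb Z})$ by replacing each irreducible summand $\bigotimes_v S_{\nu_v}A_v$ by the Schubert class $\bigotimes_v\sigma_{\nu_v}$ if $\nu$ fits, and by $0$ otherwise.

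\begin{Theorem}\label{thm:criterion}
Let $G$ be a classical group and let $V=V(K)$ be a $G$-module spanned by minors.
\begin{itemize}
\item[(a)] For a $G$-invariant skew form $q$ on $W\oplus W^*=\C^{2N}$, set
\[P(x,x';q)=\Pf\left[\begin{pmatrix}K(x)&0\\0&K(x')\end{pmatrix}^{T}q\begin{pmatrix}K(x)&0\\0&K(x')\end{pmatrix}\right].\]
Then $V$ is multiplicity-free if and only if
\[P(x,x';q)=P(x',x;q)\quad\text{for all }x,\ x'\text{ and }q.\]
\item[(b)] In the Grassmannian setting, $[V]$ is multiplicity-free if and only if
\[\det\big(K(x)^T\,Q\,K(x')\big)=\det\big(K(x)^T\,Q^T\,K(x')\big)\]
for all $x,x'$ and all $Q=\bigoplus_v 1\otimes h_v$ with $h_v\in\End(C_v)$ of rank at most $k_v$.
\end{itemize}
\end{Theorem}

\begin{Example}\label{ex:fulton}
For Fulton's question the method gives a one-line answer. Suppose $\sigma_\lambda\sigma_\mu\neq0$ on $Gr(\ell,\C^{\ell+k})$. Let $D$ be the set of boxes of $\ell\times k$ that remain after removing $\lambda$ from one corner and $\mu$, rotated, from the opposite corner. Then $\sigma_\lambda\sigma_\mu$ is multiplicity-free if and only if
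\begin{equation}\label{eqn:fulton}
\det\big(g_{ii'}h_{jj'}\big)_{(i,j),(i',j')\in D}=\det\big(g_{ii'}h_{j'j}\big)_{(i,j),(i',j')\in D}
\end{equation}
for all matrices $g$ and $h$ (see Section~\ref{sec:proofb}). If $D$ is the whole rectangle, both sides are $\det(g)^k\det(h)^\ell$. If $\lambda=\mu=(2,1)$ and $\ell=k=3$, the two sides differ by
\[\pm(g_{12}g_{23}g_{31}-g_{21}g_{32}g_{13})(h_{12}h_{23}h_{31}-h_{21}h_{32}h_{13}).\]
This detects the $2$ in $\sigma_{(2,1)}^2=\sigma_{(3,3)}+2\sigma_{(3,2,1)}+\sigma_{(2,2,2)}$.
\end{Example}

A {\bf tautological class} on $X$ is a product of Schur classes $s_\lambda(E^*)$, where each $E$ is a direct sum of tautological subbundles on $X$. Products of Schubert classes on a Grassmannian are the simplest examples.

In statements about complexity, dimensions, partitions and exponents are written in unary. A matrix $K$ is given as a product of matrices whose entries are explicit polynomials over ${\mathbb Q}$. A property is in ${\sf coRP}$ if some randomized polynomial-time algorithm always accepts when the property holds, and rejects with probability at least $1/2$ when it fails.

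\begin{Theorem}\label{thm:easy}
Multiplicity-freeness is in ${\sf coRP}$ for each of the following inputs:
\begin{itemize}
\item[(I)] a module spanned by minors, for a classical group;
\item[(II)] a tautological class on a product of Grassmannians;
\item[(III)] the pushforward to $Gr(k,\C^n)$ of the class of a Richardson variety in $Fl_n$.
\end{itemize}
The group, or the variety, is part of the input.
\end{Theorem}

The classes in (III) are $\sum_\nu c_{u,v(\nu)}^w\,\sigma_{\nu^\vee}$ for $u,w\in S_n$. Here $c_{u,v}^w$ is a Schubert structure constant of $Fl_n$, $v(\nu)$ is the $k$-Grassmannian permutation of shape $\nu$, and $\nu^\vee$ is the complement of $\nu$. They include the classes of all positroid varieties \cite{KLS}.

One might hope that (II) persists on the flag manifold. Our last result shows that it does not, unless ${\sf NP}={\sf RP}$.

\begin{Theorem}\label{thm:hard}
Deciding whether a tautological class on $Fl_n$ is multiplicity-free is ${\sf coNP}$-complete. This remains true if every factor is $s_{(1)}(E^*)$ or $s_{(2)}(E^*)$.
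\end{Theorem}

Thus, unless ${\sf NP}={\sf coNP}$, the multiplicity-free tautological classes on $Fl_n$ have no classification in which membership has short, efficiently checkable proofs.

\subsection{Earlier work and extensions}
Classifications are known for skew Schur functions \cite{Gut}, monomial expansions of Schubert polynomials \cite{FMS} and Newell--Littlewood products \cite{GOY}, among other families. Restrictions of Demazure modules are studied in \cite{HYong}. In geometry the notion matters because multiplicity-free subvarieties have mild singularities \cite{Brion,Larson}. For the torus modules that count bipartite matchings, a deterministic recognition algorithm is given in \cite{PRS}. We do not know of an earlier test that applies across these families, or of an earlier hardness theorem for multiplicity-freeness of Schubert expansions.

The ingredients of Theorem~\ref{thm:criterion} are classical: Gelfand's trick, the first fundamental theorem of invariant theory, and skew Howe duality \cite{GW,Howe}. Kobayashi \cite{Kob} used a geometric form of Gelfand's trick to explain the multiplicity-freeness of the products on Stembridge's list. Our observation is that in an exterior algebra, the exponentially many forms to be tested are spanned by one family of small Pfaffians. Determinants play a similar role for semi-invariants of quivers \cite{DW}. Identity testing was applied to the vanishing of Schubert coefficients by Pak and Robichaux \cite{PR}.

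We use two recent theorems. Lam's rank formula \cite{Lam} is needed only for Theorem~\ref{thm:easy}(III). The theorem of Hodges and Yin \cite{HYin} is needed only for membership in ${\sf coNP}$ in Theorem~\ref{thm:hard}.

Our algorithms are randomized, and they give tests, not lists. We do not treat spin representations, exceptional groups, or the cominuscule question of \cite{TY}. The hard instances in Theorem~\ref{thm:hard} use direct sums in an essential way, so we also leave the following case undecided.

\begin{Question}
Can one decide in polynomial time whether a product of two Schubert classes on $Fl_n$ is multiplicity-free?
\end{Question}

\section{Forms and switches}

The first three subsections prepare Theorems~\ref{thm:criterion} and~\ref{thm:easy}. The last two prepare Theorem~\ref{thm:hard}.

\subsection{Contravariant forms}
Let $G$ be a classical group. A bilinear form $\beta$ on a $G$-module is {\bf contravariant} if $\beta(ga,b)=\beta(a,g^Tb)$ for all $g\in G$. The following is a version of Gelfand's trick.

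\begin{Lemma}\label{lemma:gelfand}
Each irreducible rational $G$-module $U$ has a nondegenerate symmetric contravariant form $\beta_U$. The contravariant forms on a module $V=\bigoplus_U U\otimes M_U$ are exactly the forms $\bigoplus_U\beta_U\otimes\gamma_U$, where $\gamma_U$ is any bilinear form on $M_U$. In particular, $V$ is multiplicity-free if and only if every contravariant form on $V$ is symmetric.
\end{Lemma}
\begin{proof}
By Weyl's construction with Young symmetrizers and traceless tensors \cite[Chapters 9 and 10]{GW}, $U$ is a submodule of a tensor power of a standard module, and this submodule is spanned by real vectors. The dot product on the tensor power is symmetric and contravariant. It is positive definite on real vectors, so its restriction $\beta_U$ is nondegenerate.

Any pairing $U\times U'\to\C$ has the form $\beta_U(a,\phi b)$ for a unique linear map $\phi:U'\to U$. It is contravariant exactly when $\phi$ is equivariant. Schur's lemma now gives the second assertion. Finally, all bilinear forms on $M_U$ are symmetric if and only if $\dim M_U\leq1$.
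\end{proof}

\subsection{Pfaffian forms}
Let $W=\C^N$ be a standard module. Identify $W^*$ with $\C^N$, with $g$ acting by its inverse transpose. A contravariant form on $\Lambda^dW$ is then the same thing as an invariant functional on $\Lambda^dW\otimes\Lambda^dW^*$. This module is a direct summand of $\Lambda^{2d}(W\oplus W^*)$. For an invariant skew form $q$ on $W\oplus W^*$, let $\beta_q$ be the restriction of $q^{\wedge d}/d!$ to this summand. By the definition of the Pfaffian,
\begin{equation}\label{eqn:pf}
\beta_q\big(\wedge K(x),\wedge K(x')\big)=P(x,x';q).
\end{equation}

\begin{Lemma}\label{lemma:span}
The forms $\beta_q$ span the space of contravariant forms on $\Lambda^dW$.
\end{Lemma}
\begin{proof}
It suffices to show that the powers $q^{\wedge d}$ span the invariant alternating $2d$-forms on $Z=W\oplus W^*$.

Consider an invariant $2d$-linear form on $Z$, and restrict each argument to one of the defining, dual or trivial summands of $Z$. By the first fundamental theorem for $GL$, $O$ and $Sp$ \cite[Section 5.3]{GW}, the result is a linear combination of complete contractions of the nontrivial arguments, multiplied by the coordinates of the trivial arguments. If it is nonzero, the number of trivial arguments is even, and we may pair them arbitrarily. So every invariant $2d$-linear form on $Z$ is a linear combination of products of $d$ invariant bilinear forms.

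Antisymmetrizing, every invariant alternating $2d$-form is a linear combination of forms $q_1\wedge\cdots\wedge q_d$, with each $q_i$ invariant and skew. Since $2$-forms commute, polarization expresses such a product as a linear combination of powers $q^{\wedge d}$.
\end{proof}

\subsection{Ranks of isotypic components}
Now let $W=\bigoplus_v A_v\otimes C_v$. Skew Howe duality \cite{Howe} gives
\[\Lambda W=\bigoplus_\nu U_\nu\otimes M_\nu,\qquad U_\nu=\bigotimes_v S_{\nu_v}A_v,\qquad M_\nu=\bigotimes_v S_{\nu_v'}C_v,\]
where $\nu_v'$ is the conjugate partition and we keep only nonzero summands. Tuples $g\in\prod_v\End(A_v)$ and $h\in\prod_v\End(C_v)$ act on $U_\nu$ and $M_\nu$ respectively. Write $g\otimes h$ for their joint action on $\Lambda W$.

Let $\langle\ ,\ \rangle$ be the bilinear form on $\Lambda W$ in which the wedges of basis vectors are orthonormal. It is contravariant for $\prod_vGL(A_v)\times\prod_vGL(C_v)$. By Lemma~\ref{lemma:gelfand}, the summands above are orthogonal, and on each summand the form is a product of nondegenerate symmetric contravariant forms on $U_\nu$ and $M_\nu$.

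The {\bf rank} of an element of a tensor product of two vector spaces is the least number of pure tensors that sum to it.

\begin{Lemma}\label{lemma:rank}
Let $\theta(x,y)$ be a polynomial map to $\Lambda W$. Let $r_\nu$ be the rank of its $\nu$-component $\theta_\nu$, viewed as an element of
\[(\C[x]\otimes U_\nu)\otimes(\C[y]\otimes M_\nu).\]
Then $r_\nu\leq1$ for every $\nu$ that fits if and only if
\begin{equation}\label{eqn:swap}
\big\langle\theta(x,y),(g\otimes h)\,\theta(x',y')\big\rangle=\big\langle\theta(x,y'),(g\otimes h^T)\,\theta(x',y)\big\rangle
\end{equation}
for all $x,x',y,y',g$ and all $h$ with $\operatorname{rank}h_v\leq k_v$.
\end{Lemma}
\begin{proof}
The $U_\nu$ are pairwise nonisomorphic irreducibles, so the operators $g$ span $\bigoplus_\nu\End(U_\nu)$. Likewise the invertible $h$ span $\bigoplus_\nu\End(M_\nu)$. The allowed $h$ are closed under multiplication by invertible ones on either side, so they span a two-sided ideal. The operator $S_{\nu_v'}(h_v)$ is nonzero exactly when the first part of $\nu_v$ is at most $\operatorname{rank}h_v$. Hence this ideal is the sum of the $\End(M_\nu)$ over the $\nu$ that fit.

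Write $\theta_\nu=\sum_{s=1}^{r_\nu}a_{\nu s}(x)\otimes m_{\nu s}(y)$, where the $a_{\nu s}$ are linearly independent and so are the $m_{\nu s}$. For $\nu$ that fits, put
\[F_{\nu st}=\langle a_{\nu s}(x),g\,a_{\nu t}(x')\rangle,\qquad H_{\nu st}=\langle m_{\nu s}(y),h\,m_{\nu t}(y')\rangle.\]
By the first paragraph, a relation $\sum\kappa_{\nu st}F_{\nu st}=0$ forces
\[\sum_{s,t}\kappa_{\nu st}\,a_{\nu s}(x)\otimes a_{\nu t}(x')=0\]
for each $\nu$, and so $\kappa=0$. Thus the $F_{\nu st}$ are linearly independent functions of $(x,x',g)$. In the same way, the $H_{\nu st}$ are linearly independent functions of $(y,y',h)$.

The left side of (\ref{eqn:swap}) is $\sum F_{\nu st}H_{\nu st}$. Since $\langle m_{\nu s}(y'),h^Tm_{\nu t}(y)\rangle=H_{\nu ts}$, the right side is $\sum F_{\nu st}H_{\nu ts}$. These sums agree if and only if there is no term with $s\neq t$.
\end{proof}

\subsection{A switch in the flag manifold}
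Let $E_1\subset\cdots\subset E_{n-1}$ be the tautological bundles on $Fl_n$, and let $\sigma_w$ be the Schubert class of $w\in S_n$. Put $\tau_k=s_{(1)}(E_k^*)$. Monk's rule says that $\tau_k\sigma_w=\sum\sigma_{wt_{ij}}$, summed over the transpositions with $i\leq k<j$ and $\ell(wt_{ij})=\ell(w)+1$.

Suppose $5$ divides $n$, and cut the positions into {\bf blocks} $\{5e+1,\dots,5e+5\}$. A {\bf setting} is a triple $(z,a,b)\in\{0,1,2\}\times\{0,1\}^2$. To a setting of block $e$ we attach the class
\[\Sigma_e(z,a,b)=s_{(z)}(E_{5e+1}^*)\ \tau_{5e+2}^{\,a}\ \tau_{5e+3}^{\,b}.\]
Two settings {\bf collide} if they are distinct and their classes have a Schubert term in common.

\begin{Lemma}\label{lemma:switch}
Each $\Sigma_e(z,a,b)$ is a nonempty sum of distinct Schubert classes, indexed by permutations of block $e$. Moreover:
\begin{itemize}
\item[(a)] a setting with $z=0$ collides with no setting;
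\item[(b)] two settings with the same $z$ collide if and only if they are $(2,1,0)$ and $(2,0,1)$.
\end{itemize}
\end{Lemma}
\begin{proof}
Write permutations of the block in one-line notation on $1,\dots,5$. For $z=0,1,2$, the class $s_{(z)}(E^*_{5e+1})$ is the Schubert class of $12345$, $21345$, $31245$ respectively. Multiply first by $\tau_{5e+2}^a$ and then by $\tau_{5e+3}^b$. Monk's rule gives the following terms.
\[\begin{array}{c|l|l|l}
(a,b)&z=0&z=1&z=2\\ \hline
(0,0)&12345&21345&31245\\
(1,0)&13245&31245,\ 23145&41235,\ 32145\\
(0,1)&12435&21435&41235,\ 31425\\
(1,1)&13425,\ 14235&41235,\ 31425,&42135,\ 34125,\ 32415,\\
&&24135,\ 23415&41325,\ 51234
\end{array}\]
No transposition leaves the block. Indeed, in every permutation that gets multiplied by some $\tau_k$, the value $1$ is in a position at most $k$ and the value $5$ is in a later position.

The only repeated entries in the table are $31245$, in the settings $(1,1,0)$ and $(2,0,0)$; $31425$, in $(1,1,1)$ and $(2,0,1)$; and $41235$, in $(1,1,1)$, $(2,1,0)$ and $(2,0,1)$. All the assertions follow.
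\end{proof}

So the block acts as a switch. When $z$ is fixed, a Schubert term can fail to distinguish $a$ from $b$ only if $z=2$.

\subsection{Paired graphs}
A {\bf paired graph} is a graph, possibly with parallel edges but without loops or isolated vertices, whose edges are partitioned into pairs $\{e,\bar e\}$. A cycle is {\bf admissible} if it contains at most one edge from each pair. The next lemma is a variant of the hardness of paths avoiding forbidden pairs \cite{GMO}.

\begin{Lemma}\label{lemma:sat}
Deciding whether a paired graph has an admissible cycle is ${\sf NP}$-hard.
\end{Lemma}
\begin{proof}
Take an instance of 3SAT with $m\geq3$ clauses, each having three occurrences of literals. Two occurrences \emph{conflict} if they lie in the same clause or are negations of each other. Start with vertices $p_i$ for $i\in{\mathbb Z}/m$. For each occurrence in clause $i$, add a new path from $p_i$ to $p_{i+1}$, with one edge for each occurrence that conflicts with it. Each conflict accounts for two edges, and we pair them.

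A cycle in this graph consists either of two paths from one clause, or of one path from every clause. It is admissible if and only if no two of its occurrences conflict. So admissible cycles correspond to consistent choices of one literal from each clause. Such a choice exists if and only if the instance is satisfiable.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:criterion}(a)}
Since $G$ is reductive, there is an equivariant projection $\Lambda^dW\to V$. Composing with it extends any contravariant form on $V$ to one on $\Lambda^dW$. By Lemma~\ref{lemma:span}, the restrictions of the $\beta_q$ therefore span the contravariant forms on $V$. By Lemma~\ref{lemma:gelfand}, $V$ is multiplicity-free if and only if all these restrictions are symmetric. Symmetry can be checked on the spanning vectors $\wedge K(x)$, where by (\ref{eqn:pf}) it is the stated identity.\qed

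\subsection{Proof of Theorem~\ref{thm:criterion}(b)}\label{sec:proofb}
Apply Lemma~\ref{lemma:rank} to $\theta=\wedge K(x)$, with no variables $y$. Then $r_\nu$ is the dimension of the smallest subspace $M\subseteq M_\nu$ such that $\theta_\nu(x)\in U_\nu\otimes M$ for all $x$. This is the multiplicity of $U_\nu$ in the $G$-module generated by the vectors $\theta(x)$, which is $V$. So $[V]$ is multiplicity-free if and only if (\ref{eqn:swap}) holds.

Both sides of (\ref{eqn:swap}) are linear in $\theta(x')$, and $g$ preserves the span $V$ of these vectors. Hence it is enough to take $g=1$. The Cauchy--Binet formula then turns the two sides into the stated determinants.\qed

\smallskip
To obtain Example~\ref{ex:fulton}, apply Lemma~\ref{lemma:rank} instead to the constant vector $\theta=\bigwedge_{(i,j)\in D}e_i\otimes f_j\in\Lambda(\C^\ell\otimes\C^k)$. It generates the skew Weyl module of $GL_\ell$, whose character is the skew Schur polynomial $s_D$ \cite{ABW}. The coefficient of $s_\nu$ in $s_D$ is the coefficient of $\sigma_{\nu^\vee}$ in $\sigma_\lambda\sigma_\mu$, and (\ref{eqn:swap}) becomes (\ref{eqn:fulton}).

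\subsection{Projections of Richardson varieties}
For $w\in S_n$ let $D(w)=\{(i,j):i<j,\ w(i)>w(j)\}$. For a set $D$ of pairs $i<j$, let $e_D$ be the wedge of the matrix units $e_{ij}$, $(i,j)\in D$, in lexicographic order. Upper triangular matrices act on strictly upper triangular ones by left and right multiplication, and hence on their exterior algebra.

We use the following theorem of Lam \cite[Theorem 1.6 and Section 3]{Lam}. Let $x,\tilde x,y,\tilde y$ be generic upper triangular $n\times n$ matrices, and suppose $\ell(u)+\ell(v)=\ell(w)$. Then $c_{u,v}^w$ is the rank of the polynomial
\begin{equation}\label{eqn:lam}
\text{coefficient of $e_{D(w)}$ in }\ (x\,e_{D(u)}\,y)\wedge(\tilde x\,e_{D(v)}\,\tilde y),
\end{equation}
viewed as an element of $\C[x,\tilde x]\otimes\C[y,\tilde y]$.

Fix $u$, $w$ and $k$ with $\ell(u)\leq\ell(w)$, and let $R=\{(i,j):i\leq k<j\}$. Define two matrices.
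\begin{itemize}
\item $L(x,y)$ has rows indexed by $D(w)$ and columns by $D(u)$. Its entry in row $(a,b)$ and column $(i,j)$ is $x_{ai}y_{jb}$.
\item $Q(g,h)$ has rows and columns indexed by $D(w)$. Its entry in row $(i,j)$ and column $(i',j')$ is $g_{ii'}h_{jj'}$ if both pairs lie in $R$, and is $0$ otherwise.
\end{itemize}
Here $g$ and $h$ are generic square matrices indexed by $\{1,\dots,k\}$ and $\{k+1,\dots,n\}$.

\begin{Proposition}\label{prop:richardson}
We have $c_{u,v(\nu)}^w\leq1$ for all $\nu\subseteq k\times(n-k)$ if and only if
\[\det\begin{pmatrix}Q(g,h)&L(x,y)\\ L(x',y')^T&0\end{pmatrix}=\det\begin{pmatrix}Q(g,h^T)&L(x,y')\\ L(x',y)^T&0\end{pmatrix}\]
for all $g,h$ and all upper triangular $x,x',y,y'$.
\end{Proposition}
\begin{proof}
Identify the span of the $e_{ij}$, $(i,j)\in R$, with $W=\C^k\otimes\C^{n-k}$. It is stable under both triangular actions. Put $d=\ell(w)-\ell(u)$. Define $\theta(x,y)\in\Lambda^dW$ by requiring that $\langle\theta(x,y),\xi\rangle$ be the coefficient of $e_{D(w)}$ in $(x\,e_{D(u)}\,y)\wedge\xi$, for all $\xi\in\Lambda^dW$.

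We claim that $r_\nu=c^w_{u,v(\nu)}$. Both vanish unless $|\nu|=d$. We have
\[D(v(\nu))=\{(k+1-i,\ k+j):(i,j)\in\nu\}.\]
So $e_{D(v(\nu))}=a\otimes m$, where $a$ is a lowest weight vector of $U_\nu$ and $m$ is a highest weight vector of $M_\nu$. Left multiplication by $\tilde x$ acts on $\C^k$ by a generic upper triangular matrix. Right multiplication by $\tilde y$ acts on $\C^{n-k}$ by a generic lower triangular matrix. Hence the vectors $\tilde xa$ span $U_\nu$ and the vectors $m\tilde y$ span $M_\nu$. Pairing with them gives injections $U_\nu\to\C[\tilde x]$ and $M_\nu\to\C[\tilde y]$. These carry $\theta_\nu$ to the polynomial (\ref{eqn:lam}) with $v=v(\nu)$. Injections on the two factors preserve rank, so Lam's theorem proves the claim.

By Lemma~\ref{lemma:rank}, it remains to compute the two sides of (\ref{eqn:swap}). Let $S\subseteq R$ have size $d$. The coefficient of $e_S$ in $\theta(x,y)$ is zero unless $S\subseteq D(w)$. In that case it is $\det[L(x,y)\,|\,I_S]$, where $I_S$ consists of the columns of the identity matrix indexed by $S$. So the left side of (\ref{eqn:swap}) is
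\[\sum_{S,S'}\det[L(x,y)\,|\,I_S]\ \det Q(g,h)_{S,S'}\ \det[L(x',y')\,|\,I_{S'}].\]
The sum may be taken over all $d$-subsets $S,S'$ of $D(w)$, because $Q$ vanishes outside $R$. Up to a sign depending only on $\ell(u)$ and $\ell(w)$, this is the Laplace expansion of the first determinant in the statement, along its last $\ell(u)$ columns and then its last $\ell(u)$ rows. The right side gives the second determinant, with the same sign.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:easy}}
In each case multiplicity-freeness is equivalent to the vanishing of one polynomial.

For (I), use Theorem~\ref{thm:criterion}(a). The invariant forms $q$ make up an explicit linear space. They are the skew block matrices in which the block for two summands of $W\oplus W^*$ is a scalar multiple of their invariant pairing, and is zero if there is no such pairing.

For (II), let $S_v$ be the tautological subbundle of the $v$th Grassmannian. The class $\prod_j s_{\lambda_j}(E_j^*)$ equals $[V]$ for $V=\bigotimes_jS_{\lambda_j}(B_j)$, where $B_j$ is obtained from $E_j$ by replacing each summand $S_v$ with $A_v$. By Example~\ref{ex:modules}, $V$ is spanned by minors, with a matrix $K$ of polynomial size. Use Theorem~\ref{thm:criterion}(b), writing $h_v$ as a product of two generic matrices with inner dimension $k_v$.

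For (III), use Proposition~\ref{prop:richardson}.

The polynomial has degree at most some $\delta\geq1$ that is polynomial in the input size. Substitute independent uniformly random integers from $\{1,\dots,2^{t}\}$, where $t=\lceil\log_2 2\delta\rceil$. Evaluating it means computing two Pfaffians or determinants of polynomial size, which takes polynomial time by elimination. Accept if the value is zero. By the Schwartz--Zippel lemma \cite{Sch}, a nonzero polynomial evaluates to zero with probability at most $1/2$.\qed

\subsection{Proof of hardness in Theorem~\ref{thm:hard}}
Let $\Gamma$ be a paired graph with edges $e=0,\dots,M-1$, oriented arbitrarily, and let $n=5M$. For a vertex $p$ put
\[T_p=\sum_{e:\ p={\rm tail}(e)}\tau_{5e+2}+\sum_{e:\ p={\rm head}(e)}\tau_{5e+3}.\]
This is $s_{(1)}(E^*)$ for a direct sum $E$ of tautological bundles. So
\[\alpha_\Gamma=\prod_pT_p\ \cdot\prod_{\{e,\bar e\}}s_{(2)}\big(E_{5e+1}^*\oplus E_{5\bar e+1}^*\big)\]
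is a tautological class of the required kind. By Lemma~\ref{lemma:sat}, hardness follows from the next statement.

\begin{Proposition}\label{prop:reduction}
The class $\alpha_\Gamma$ is multiplicity-free if and only if $\Gamma$ has no admissible cycle.
\end{Proposition}
\begin{proof}
A {\bf state} consists of a choice of one incident edge at each vertex, together with integers $z_e\geq0$ such that $z_e+z_{\bar e}=2$. Let $a_e=1$ if the tail of $e$ chooses $e$, let $b_e=1$ if the head of $e$ chooses $e$, and let these numbers be $0$ otherwise. A state is determined by its settings $(z_e,a_e,b_e)$. Since $s_{(2)}(E^*\oplus F^*)=\sum_{z}s_{(z)}(E^*)s_{(2-z)}(F^*)$, we have
\[\alpha_\Gamma=\sum_{\text{states}}\ \prod_e\Sigma_e(z_e,a_e,b_e).\]
A product of Schubert classes of permutations of different blocks is the Schubert class of the product of these permutations \cite[(4.6)]{Mac}. By Lemma~\ref{lemma:switch}, each state therefore contributes a sum of distinct Schubert classes. So $\alpha_\Gamma$ has a coefficient at least $2$ if and only if there are two distinct states whose settings, at every edge, are equal or collide.

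Suppose we have two such states. If their values of $z_e$ differ, then so do their values of $z_{\bar e}$, and the settings collide at both $e$ and $\bar e$. By Lemma~\ref{lemma:switch}(a), none of these four values is $0$. Then all four equal $1$, a contradiction. So the two states have the same $z$.

Let $C\neq\emptyset$ be the set of edges at which the settings differ. By Lemma~\ref{lemma:switch}(b), every $e\in C$ has $z_e=2$, so $C$ contains at most one edge of each pair. By the same lemma, each endpoint of $e$ chooses $e$ in exactly one of the two states. If a vertex $p$ meets $C$, its two choices are therefore different. Both lie in $C$, and they are the only edges of $C$ at $p$. Thus $C$ is a disjoint union of cycles, each of them admissible.

Conversely, let $C$ be an admissible cycle. Put $z_e=2$ on $C$, put $z_e=0$ on the partners of its edges, and put $z_e=1$ elsewhere. Fix a direction around $C$. Let each vertex of $C$ choose the next edge in the first state, and the previous edge in the second state. Let every other vertex make the same choice in both states. The settings are $(2,1,0)$ and $(2,0,1)$, in some order, on each edge of $C$, and they agree elsewhere. By Lemma~\ref{lemma:switch}(b), $\alpha_\Gamma$ has a coefficient at least $2$.
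\end{proof}

\begin{Example}
Let $\Gamma$ consist of two parallel edges that form a pair. Its only cycle is not admissible, so
\[(\tau_2+\tau_7)(\tau_3+\tau_8)\,s_{(2)}(E_1^*\oplus E_6^*)\in{\rm H}^\star(Fl_{10},{\mathbb Z})\]
is multiplicity-free. Replacing the last factor by $s_{(2)}(E_1^*)\,s_{(2)}(E_6^*)$ sets $z=2$ in both blocks. The permutation with pattern $41235$ in each block then has coefficient $2$.
\end{Example}

\subsection{Conclusion of the proof of Theorem~\ref{thm:hard}}
It remains to prove membership in ${\sf coNP}$. The Littlewood--Richardson rule expands each factor $s_\lambda(E^*)$ into products of classes $s_\mu(E_k^*)$, and each of these is a Schubert class or zero. Multiply them together one at a time. The coefficient of $\sigma_w$ in a tautological class becomes a sum, over sequences of partitions and permutations of polynomial total size, of products of Littlewood--Richardson coefficients and structure constants of $Fl_n$.

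The former are in $\#{\sf P}$ by the Littlewood--Richardson rule, and the latter are in $\#{\sf P}$ by \cite[Theorem 1.1]{HYin}. Since $\#{\sf P}$ is closed under such sums and products, the coefficient counts short witnesses that can be checked in polynomial time. A permutation $w$ together with two distinct witnesses certifies that the class is not multiplicity-free.\qed

\end{document}
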